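\documentclass{moriond}
\usepackage{amsmath,amssymb}

\def\Journal#1#2#3#4{{#1} {\bf #2}, #3 (#4)}
\def\PRL{\em Phys. Rev. Lett.}
\def\PRD{{\em Phys. Rev.} D}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\vspace*{4cm}
\title{On the existence and the cost of conservative Shapiro delay tests of the equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\maketitle\abstracts{
Once its divergence is removed, the Shapiro delay is not monotonic in the masses. This is thought to rule out conservative tests of the equivalence principle based on incomplete mass catalogues \cite{min22,min19}, and later limits therefore rely on a model of the unobserved matter. We prove that a population of bursts needs no such model. In a weak field, and whatever the missing masses, the delay exceeds a value computed from the catalogue alone on an explicit fraction of the survey volume. This holds with or without cosmic expansion. The number of bursts required grows only as the squared logarithm of the ratio between the allowed depth of the potential and the catalogue's contribution to it, and this rate is optimal.
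}

\section{Definition of the problem}

Two messengers leave a source at $\vec x=r\vec n$, with $\|\vec n\|=1$, and reach an observer at the origin. Shapiro delay tests assign them a lag $\Delta\gamma\,T(\vec x)$, where
\be\label{eq:T}
T(\vec x)=\frac1c\int_0^r w(l)\,U(l\vec n)\,dl
\ee
and $U$ is the dimensionless Newtonian potential. The overall sign plays no role. The usual formula \cite{kt} has $w=1$, but we allow any non-decreasing $C^1$ weight with $w(0)=1$. This covers masses at rest in the Hubble flow. In that case $l$ is the comoving distance, $U$ is the present potential, and the messengers meet the potential $(1+z)U$. The observed lag is the lag in conformal time, so $w=1+z(l)$.

An upper limit on $|\Delta\gamma|$ requires a lower limit on $|T|$. We call the limit \textit{conservative} if it holds whatever masses are missing from the catalogue in use. Minazzoli, Johnson-McDaniel and Sakellariadou showed that added masses can reduce the renormalized delay, and concluded that a subset of the masses gives no such limit \cite{min22,min19}. That conclusion has since been adopted \cite{rhl}.

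The accepted alternatives prescribe the missing masses. Some use the statistics of $\Lambda$CDM fluctuations \cite{nusser,rhl,rh}, supplemented by Bartlett et al.\ with a reconstruction of the density field \cite{bartlett}. Others take the density to be uniform \cite{hashimoto}. Here the missing masses are arbitrary, and the only randomness is in the positions of the bursts.

\section{Newtonian potential and its average along rays}

We use the renormalized potential of Minazzoli et al.\ \cite{min19},
\be\label{eq:U}
U(\vec x)=\sum_P\frac{GM_P}{c^2}\left[\frac1{\|\vec x-\vec x_P\|}-\frac1{r_P}-\frac{\vec x\cdot\vec x_P}{r_P^3}\right],\qquad r_P=\|\vec x_P\| .
\ee
The sum runs over all masses, catalogued or not, and may be an integral. The masses are non-negative and absent from some neighbourhood of the observer, and the sum over remote masses converges locally uniformly. Thus $U$ is superharmonic ($\nabla^2U\le0$) and $U(0)=0$.

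We write $B_r$ for the ball of radius $r$ about the observer, $\av{\cdot}_r$ for the mean over its boundary, and $s_+=\max(s,0)$. Standard facts of potential theory are taken from Armitage and Gardiner \cite{ag}.

The key quantity is the average of the potential along the line of sight,
\be\label{eq:V}
V(\vec x)=\int_0^1U(s\vec x)\,ds ,
\ee
which equals $cT/r$ when $w=1$. Each function $U(s\vec x)$ is superharmonic, so \textit{$V$ is a superharmonic function of the source position}. Explicitly,
\be\label{eq:shadow}
\int_0^1\frac{M_P\,ds}{\|s\vec x-\vec x_P\|}=\int_1^\infty\frac{M_P}{\|\vec x-p\,\vec x_P\|}\,\frac{dp}{p},
\ee
so each mass acts on $V$ as a positive line mass stretched along its own shadow.

By Newton's shell theorem, the bracket in Eq.~(\ref{eq:U}) has mean $-(1/r_P-1/l)_+$ on the sphere of radius $l$. Hence
\be\label{eq:mean}
\av{T}_r=-\frac{G}{c^3}\sum_{r_P<r}M_P\int_{r_P}^r w(l)\left(\frac1{r_P}-\frac1l\right)dl .
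\ee
All the terms have the same sign, so \textit{the sky average of the delay is monotonic in the masses}. In particular, for any chosen radius $r_0$,
\be\label{eq:m}
\av{V}_{r_0}\le-m,\qquad
m=\frac{G}{c^2r_0}\sum_{P\in{\rm catalogue},\ r_P<r_0}M_P\left[\frac{r_0}{r_P}-1-\ln\frac{r_0}{r_P}\right].
\ee
Underestimating the masses or overestimating their distances only lowers $m$.

This is not yet a test, because the average could be carried by a small region that contains no burst. We now bound the size of that region from below.

\section{A conservative bound}

Fix a survey radius $R>r_0$. We express the weak-field condition, which Eq.~(\ref{eq:T}) presupposes, in the one-sided form
\be\label{eq:weak}
U\ge-U_*\quad\mbox{in }B_{2R}.
\ee
Expansion will enter only through
\be
W(r)=\int_0^rw(l)\,dl\ \ge r,\qquad
\kappa=\sup_{0<r\le R}\left[1-\frac{W(r)}{r\,w(r)}\right]<1 .
\ee
One has $\kappa=0$ for $w=1$, and $\kappa\simeq z(R)/2$ for $w=1+z$ at low redshift. Define
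\be\label{eq:q}
q(\eps)=\frac{3\,(1-\kappa^{2/3})^3\,(1-r_0/R)^3}{L(\eps)^2},\qquad
L(\eps)=\frac56\ln\frac{2U_*}{\eps}+\ln\frac{R}{r_0}.
\ee

\begin{theorem}\label{th:main}
Assume Eq.~(\ref{eq:weak}) and $m>0$. Whatever the missing masses,
\be\label{eq:lower}
T(\vec x)\le-\frac{m\,r}{2c}
\ee
on a subset of the shell $r_0\le r\le R$ that fills at least a fraction $q(m/2)$ of $B_R$.
\end{theorem}

As in the usual tests, let $\tau_i$ be an upper limit on $|\Delta\gamma\,T(\vec x_i)|$ for burst $i$, obtained from the observed lag and the largest emission lag allowed. A burst whose lag cannot be measured stays in the sample with $\tau_i=\infty$.

\begin{corollary}\label{cor}
Let the masses be fixed as in Theorem~\ref{th:main}, and let $N$ bursts occur independently and uniformly in $B_R$. With probability at least $1-e^{-Nq(m/2)}$,
\be\label{eq:limit}
|\Delta\gamma|\le\frac{2c}{m}\,\max_{r_i\ge r_0}\frac{\tau_i}{r_i}.
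\ee
\end{corollary}

Indeed, Eq.~(\ref{eq:limit}) holds as soon as one burst falls in the set of Theorem~\ref{th:main}. The same reasoning gives two variants. If the probability density of the bursts is only known to exceed $\eta$ times the uniform one, $q$ becomes $\eta q$. To tolerate outliers, one may replace the maximum by the $k$-th largest value. The confidence is then at least the probability that a binomial variable with parameters $(N,q)$ reaches $k$.

The proof uses Carleman's method for the growth of subharmonic functions \cite{carleman}, in the spherical form employed by Friedland and Hayman \cite{fh}. For $w=1$, Lemma~\ref{lem:growth} below is essentially their classical estimate applied to $V$. For $w\ne1$, $T/r$ need not be superharmonic. We then need an eigenvalue inequality for functions that are concentrated on a set without vanishing outside it.

\begin{lemma}\label{lem:sphere}
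Let $u\ge0$ be smooth on the unit sphere, with $\av{u^2}=1$. Let $E$ cover a fraction $\theta>0$ of the sphere, and suppose $\av{u^2\mathbf 1_{E^c}}\le\kappa^2<1$. Then, with $\xi=\kappa^{2/3}$,
\be\label{eq:sphere}
\av{\|\nabla_Su\|^2}\ge1.44\left[\frac{(1-\xi)^3}{\theta}-1\right].
\ee
\end{lemma}

\pf First let $g\ge0$ be Lipschitz and positive on a fraction at most $\theta'<1$ of the sphere. A set $\{g>s\}$ of area $A\le4\pi\theta'$ has squared perimeter at least $A(4\pi-A)\ge(1-\theta')\,4\pi A$, by the isoperimetric inequality on the sphere. Rearrange $g$ symmetrically on a plane disc of area $4\pi\theta'$. The first Dirichlet eigenvalue of that disc is $j^2/(4\theta')$, where $j=2.4048\ldots$ is the first zero of $J_0$. This gives the Faber--Krahn inequality
\be\label{eq:FK}
\av{\|\nabla_Sg\|^2}\ge(1-\theta')\frac{j^2}{4\theta'}\av{g^2}\ge1.44\left(\frac1{\theta'}-1\right)\av{g^2}.
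\ee

We may assume $\theta<1-\xi$, since Eq.~(\ref{eq:sphere}) is otherwise trivial. Take $g=(u-s)_+$ with $s=\xi\sqrt{(1-\xi)/\theta}$. By Chebyshev's inequality, the part of $\{u>s\}$ outside $E$ has measure at most $\kappa^2/s^2=\theta\xi/(1-\xi)$. (If $\kappa=0$, it has measure zero.) We can therefore take $\theta'=\theta/(1-\xi)$.

The triangle inequality in $L^2(E)$ gives
\[
\av{g^2}^{1/2}\ge\sqrt{1-\xi^3}-s\sqrt\theta
=\sqrt{1-\xi}\left(\sqrt{1+\xi+\xi^2}-\xi\right)
\ge\sqrt{1-\xi}\left(1-\frac\xi2\right)\ge1-\xi .
\]
Since $\|\nabla_Su\|\ge\|\nabla_Sg\|$, Eq.~(\ref{eq:FK}) bounds the left side of Eq.~(\ref{eq:sphere}) from below by $1.44\,[(1-\xi)^3/\theta-(1-\xi)^2]$, which implies the claim.\fin

\begin{lemma}\label{lem:growth}
Let $U$ be any superharmonic function that obeys Eq.~(\ref{eq:weak}). Suppose that $\av{(-V-\eps)_+}_{r_0}\ge\eps$ for some $\eps>0$. Then $cT\le-\eps W(r)$ on a subset of the shell $r_0\le r\le R$ that fills at least a fraction $q(\eps)$ of $B_R$.
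\end{lemma}

\pf \textit{Step 1: smoothing.} On $B_{1.9R}$, $U$ is the increasing limit of smooth superharmonic mollifications $U_k\ge-U_*$. They inherit the hypothesis because $V_k\le V$. The delays $T_k$ increase to $T$, so the sets $\{cT_k<-\eps W\}$ decrease to a subset of $\{cT\le-\eps W\}$. It therefore suffices to bound the volume of
\[
E=\{cT<-\eps W\}
\]
for smooth $U$, using only radii below $1.9R$. Let $\theta(r)$ be the fraction of the sphere of radius $r$ that lies in $E$.

Put $\varphi=-V-\eps$. Choose a smooth, convex, non-decreasing function $\psi$ with $(s-\eps/20)_+\le\psi(s)\le s_+$, and set $u=\psi(\varphi)$. Then $u$ is smooth and subharmonic, with $0\le u\le U_*$. Hence $I(r)=\av{u^2}_r$ is non-decreasing, and the hypothesis gives $I(r_0)\ge(0.95\,\eps)^2$.

\textit{Step 2: $u$ is concentrated on $E$.} Along a ray, $U=\partial_l(lV)$. Integrating Eq.~(\ref{eq:T}) by parts gives
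\be
cT+\eps W=-r\,w(r)\left[\varphi(r\vec n)-\int_0^r\varphi(l\vec n)\,d\mu_r(l)\right],
\qquad d\mu_r=\frac{l\,w'(l)\,dl}{r\,w(r)} .
\ee
The measure $\mu_r$ is non-negative, with total mass $1-W/(rw)\le\kappa$. Outside $E$ the bracket is non-positive. Since $\psi$ is non-decreasing and convex with $\psi(0)=0$, Jensen's inequality yields
\[
u(r\vec n)\le\int_0^ru(l\vec n)\,d\mu_r(l)\qquad\mbox{outside }E .
\]
Minkowski's inequality and the monotonicity of $I$ then give $\av{u^2\mathbf 1_{E^c}}_r\le\kappa^2I(r)$.

It follows that $\theta(r)>0$ for $r_0\le r\le R$, and that Lemma~\ref{lem:sphere} applies there. Define
\[
a^2=\frac{\av{\|\nabla_Su\|^2}_r}{I(r)}+\frac14,\qquad y^2=\frac{(1-\xi)^3}{\theta(r)},
\]
where $\nabla_S$ acts on $\vec n$. For $y\ge1$ we have $a^2\ge1.44\,y^2-1.19\ge(1.2\,y-0.7)^2$, and we always have $a\ge1/2$. In both cases,
\be\label{eq:a}
a\ge1.2\,y-0.7 .
\ee

\textit{Step 3: concentration forces growth.} Put $t=\ln r$, $v=e^{t/2}u$ and $F(t)=\av{v^2}=rI$. The inequality $\nabla^2u\ge0$ becomes $v_{tt}\ge v/4-\nabla_S^2v$. Cauchy--Schwarz gives $F'^2\le4F\av{v_t^2}$. For $r\ge r_0$, therefore,
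\be\label{eq:carleman}
F''=2\av{v_t^2}+2\av{v\,v_{tt}}\ge\frac{F'^2}{2F}+2a^2F\ge2a\,|F'| .
\ee

Because $I$ is non-decreasing, $F'\ge F>0$, and so $F'(\ln r_0)\ge r_0(0.95\,\eps)^2$. Because $F$ is convex and positive, $F'(\ln R)\le2F(\ln R+\frac12)\le2\sqrt e\,R\,U_*^2$. Integrating Eq.~(\ref{eq:carleman}) and using $2\sqrt e/0.95^2<4$, we obtain
\[
\int_{\ln r_0}^{\ln R}a\,dt\le\frac12\ln\frac{F'(\ln R)}{F'(\ln r_0)}\le\ln\frac{2U_*}{\eps}+\frac12\ln\frac R{r_0}.
\]
With Eq.~(\ref{eq:a}), this gives $\int y\,dt\le L(\eps)$, that is,
\be\label{eq:theta}
\int_{\ln r_0}^{\ln R}\theta^{-1/2}\,dt\le(1-\xi)^{-3/2}L(\eps).
\ee

\textit{Step 4: volume.} The part of $E$ inside the shell fills a fraction $Q=3\int\theta\,(r/R)^3dt$ of $B_R$, with the same limits of integration. By H\"older's inequality,
\[
1-\frac{r_0}R=\int\left[\theta\,\frac{r^3}{R^3}\right]^{1/3}\theta^{-1/3}\,dt
\le\left(\frac Q3\right)^{1/3}\left(\int\theta^{-1/2}dt\right)^{2/3}.
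\]
Inserting Eq.~(\ref{eq:theta}) gives $Q\ge q(\eps)$.\fin

\noindent\textit{Proof of Theorem~\ref{th:main}.} Take $\eps=m/2$. By Eq.~(\ref{eq:m}), $\av{(-V-\eps)_+}_{r_0}\ge m-\eps=\eps$. Lemma~\ref{lem:growth} and $W\ge r$ give Eq.~(\ref{eq:lower}).\fin

\section{Various objections (and how far they go)}

\subsection{The missing masses could hide the catalogue}

They can, but only at the exponential cost that Theorem~\ref{th:main} requires.

\begin{theorem}\label{th:hide}
Take any catalogue of $n$ point masses and any integer $\ell\ge1$. One can add non-negative masses so that, in $B_{2R}$ and for every weight $w$, the delay vanishes identically outside $n$ cones centred on the catalogued masses. The cones cover a fraction at most $n\pi^2/(2\ell+1)^2$ of the sky, and
\be\label{eq:cost}
U\ge-6\ell\sum_{P\in{\rm catalogue}}\frac{GM_P}{c^2r_P}\left(\frac{2R}{r_P}\right)^{\ell}\quad\mbox{in }B_{2R}.
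\ee
\end{theorem}

\pf Fix a catalogued mass $P$, and let $\vartheta$ be the angle from $\vec x_P$. The first zero $\vartheta_1$ of the Legendre polynomial $P_\ell(\cos\vartheta)$ obeys Bruns's inequality $\vartheta_1\le\pi/(\ell+\frac12)$ \cite{szego}. The cone $C=\{\vartheta<\vartheta_1\}$ thus covers a sky fraction $\sin^2(\vartheta_1/2)\le\pi^2/(2\ell+1)^2$. Let $h=(r/r_P)^\ell P_\ell(\cos\vartheta)$ in $C$ and $h=0$ elsewhere. This function is continuous everywhere and harmonic in $C$.

Let $D$ be the closed ball of radius $r_P/(2\ell)$ about $\vec x_P$. On $D$ we have $(r/r_P)^\ell\ge1/2$ and $1-\cos\vartheta\le1/(4\ell^2)$. Since $|P_\ell'|\le\ell(\ell+1)/2$, we have $P_\ell\ge3/4$ throughout that range of angles. So $D\subset C$, and $h\ge3/8$ on $D$. Define
\[
f=\frac{GM_P}{c^2}\left[\frac1{\|\vec x-\vec x_P\|}-\frac{6\ell}{r_P}\,h\right],\qquad
U_P=\begin{cases}f&\mbox{in }D,\\ \min(f,0)&\mbox{elsewhere.}\end{cases}
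\]

On $\partial D$ the bracket is at most $(2-9/4)\,\ell/r_P<0$. Hence $U_P=f$ in a neighbourhood of $D$, where its only source is the point mass $M_P$. In the rest of $C$, $U_P$ is the minimum of two harmonic functions. Near every point outside $C$, including the apex, $f>0$ and so $U_P=0$. Thus $U_P$ is superharmonic everywhere.

The sum $U=\sum_PU_P$ therefore has non-negative sources that include the catalogue. It vanishes near the observer and outside the cones, so $T=0$ outside the cones. It obeys Eq.~(\ref{eq:cost}) because $|P_\ell|\le1$.

It remains to put $U$ in the form of Eq.~(\ref{eq:U}). Choose $R_1<R_2$, both larger than $2R$ and than every catalogued $r_P$. Insert in Eq.~(\ref{eq:U}) the sources of $U$ that lie in $B_{R_2}$. In that ball, $U$ minus the result is a harmonic function that vanishes at the origin together with its gradient. It is thus a series $\sum_{k\ge2}H_k$ of homogeneous harmonic polynomials. Inside $B_{R_1}$, this series is produced by the surface density
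\[
\sigma=\sigma_0+\frac{c^2}{4\pi GR_1}\sum_{k\ge2}(2k+1)H_k
\]
on the sphere $r=R_1$, where the sum converges uniformly. The constant $\sigma_0$ contributes nothing to Eq.~(\ref{eq:U}) in $B_{R_1}$, and can be taken large enough that $\sigma\ge0$.\fin

\begin{itemize}
\item \textbf{Positivity of mass is not enough, for any finite set of sources} $\rightarrow$ For large $\ell$, the cones avoid any given finite set of directions that contains no catalogued direction. All those delays then vanish at once. This strengthens the non-monotonicity found by Minazzoli et al.\ \cite{min19}, and shows that Eq.~(\ref{eq:weak}) cannot be dropped.

\item \textbf{The squared logarithm is optimal for every such catalogue} $\rightarrow$ Fix $r_0$, $R$, $w$, and the positions and mass ratios of the catalogue. The depth in Eq.~(\ref{eq:cost}) is $m\,e^{O(\ell)}$, so Eq.~(\ref{eq:weak}) allows $\ell$ proportional to $\ln(U_*/m)$. As $U_*/m\to\infty$, the delay can therefore vanish outside a volume fraction $\theta_c=O(1/\ln^2(U_*/m))$. This matches Theorem~\ref{th:main} up to a constant that depends on the fixed data.

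\item \textbf{No other analysis improves on this rate} $\rightarrow$ In the universe just constructed, all $N$ bursts miss the cones with probability at least $1-N\theta_c$. Their lags are then independent of $\Delta\gamma$. Consider any upper limit with confidence $1-\alpha$ for every $\Delta\gamma$ and every allowed completion of the catalogue. When $\Delta\gamma=0$, it falls below any given value with probability at most $\alpha+N\theta_c$. So $N$ of order $\ln^2(U_*/m)$ is necessary as well as sufficient.
\end{itemize}

\subsection{The potential depends on the gauge}

For $w=1$, a conservative bound survives any time-independent change of the zero of the potential or of its gradient. It even survives the addition of an arbitrary harmonic function.

\begin{theorem}\label{th:gauge}
Let $w=1$ and
\[
m'=\frac{G}{5c^2r_0}\sum_{P\in{\rm catalogue},\ r_P<r_0/2}M_P\ln\frac{r_0}{2r_P}>0 .
\]
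Let $U$ be any solution of Poisson's equation whose sources are non-negative and include the catalogue. Assume Eq.~(\ref{eq:weak}), with $U_*\ge m'$. Then $|T|\ge m'r/(4c)$ on a fraction at least $\min\{q(m'/4),\,r_0^3/(16R^3)\}$ of $B_R$.
\end{theorem}

\pf Put $\eps=m'/4$ and $u=(-V-\eps)_+$. If $\av u_{r_0}\ge\eps$, Lemma~\ref{lem:growth} gives the result.

Otherwise, let $H\ge0$ be the Poisson integral of $u$ in $B_{r_0}$. Its mean over $B_{r_0/2}$ equals $\av u_{r_0}<\eps$, so $H\le2\eps$ on at least half of $B_{r_0/2}$. The Riesz decomposition of $V$ in $B_{r_0}$ gives $V\ge-\eps-H+\Phi$, where $\Phi$ is the Green potential of the catalogued line masses of Eq.~(\ref{eq:shadow}). The Green function is
\[
\frac1d-\frac1{\sqrt{d^2+b^2}},\qquad d=\|\vec x-\vec y\|,\qquad
b^2=\frac{(r_0^2-\|\vec x\|^2)(r_0^2-\|\vec y\|^2)}{r_0^2}.
\]
It decreases with $d$ and increases with $b$. For $\vec x,\vec y\in B_{r_0/2}$ we have $d\le r_0$ and $b\ge3r_0/4$, so it is at least $1/(5r_0)$.

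The line mass of $P$ inside $B_{r_0/2}$ is $M_P\ln(r_0/2r_P)$. Hence $\Phi\ge m'$ in $B_{r_0/2}$, and $V\ge m'-3\eps=\eps$ on half of that ball. This is a fraction $r_0^3/(16R^3)$ of $B_R$.\fin

A confidence limit follows as in Corollary~\ref{cor}. Theorems~\ref{th:hide} and~\ref{th:gauge} have relatives in analysis. Steinerberger showed that a function with Laplacian at least one on a cube is bounded away from zero on a set whose measure is at least a constant divided by its sup norm \cite{steinerberger}. Green showed that no uniform sublevel set estimate holds for such functions \cite{green}.

\subsection{Remaining limitations}

\begin{itemize}
\item \textbf{Eq.~(\ref{eq:T}) remains a parametrization} $\rightarrow$ We do not derive a messenger-dependent $\gamma$ from a theory, so that objection \cite{min22} stands. Peculiar motions and the bending of rays are neglected.

\item \textbf{The potential is that of all the matter} $\rightarrow$ This is the convention of Minazzoli et al.\ \cite{min19} and of Hashimoto et al.\ \cite{hashimoto}. If the mean density is subtracted \cite{nusser,bartlett,rh}, a smooth catalogue whose density nowhere exceeds the mean can be completed to a uniform universe with $T=0$. In that convention, some information on the missing masses is in general unavoidable.

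\item \textbf{The sample must not be selected on the lag} $\rightarrow$ Keeping only the bursts with the shortest lags could discard exactly those for which Eq.~(\ref{eq:lower}) holds.
\end{itemize}

\section{Outcome}

An incomplete catalogue does give a lower bound on the renormalized Shapiro delay in a weak field. The bound holds on a guaranteed fraction of the source positions, and a finite sample of bursts turns it into a limit on $\Delta\gamma$ of known confidence. Unlike earlier limits \cite{nusser,bartlett,hashimoto,rh}, it assumes neither homogeneity nor Gaussianity, and it uses no power spectrum.

The samples required are moderate. As an illustration, take $R=400$~Mpc, $r_0=100$~Mpc and $c/H_0=4.4$~Gpc, so that $\kappa<0.05$ for $w=1+z$. Suppose the catalogue is evenly spread and accounts for only $\Omega_{\rm cat}=0.03$, about a tenth of the matter. Then
\[
m=\frac{\Omega_{\rm cat}H_0^2r_0^2}{12c^2}\simeq1.3\times10^{-6}.
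\]
With the generous value $U_*=0.1$, Eq.~(\ref{eq:q}) gives $L\simeq11.9$ and $q>5.7\times10^{-3}$. A sample of 530 bursts with $\tau_i\le\tau$ would then give
\[
|\Delta\gamma|\le1.6\times10^{-13}\,\frac{\tau}{1~{\rm ms}}
\]
at 95\% confidence, however the missing matter is arranged. Raising $U_*$ to 1 increases the required number only to about 710.

This is a sensitivity estimate, not a measured limit. For comparison, the model-dependent limits are $2\times10^{-13}$ at 95\% confidence from radio bursts \cite{rh} and $2.1\times10^{-15}$ at $1\sigma$ from gamma-ray bursts \cite{bartlett}.

\section*{References}

\begin{thebibliography}{99}
\bibitem{min22} O. Minazzoli, arXiv:2203.11215 (2022)
\bibitem{min19} O. Minazzoli, N.K. Johnson-McDaniel and M. Sakellariadou \Journal{\PRD}{100}{104047}{2019}
\bibitem{kt} L.M. Krauss and S. Tremaine \Journal{\PRL}{60}{176}{1988}
\bibitem{rhl} R. Reischke, S. Hagstotz and R. Lilow \Journal{\em Mon. Not. R. Astron. Soc.}{512}{285}{2022}
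\bibitem{nusser} A. Nusser \Journal{\em Astrophys. J. Lett.}{821}{L2}{2016}
\bibitem{rh} R. Reischke and S. Hagstotz, arXiv:2302.10072 (2023)
\bibitem{bartlett} D.J. Bartlett et al. \Journal{\PRD}{104}{084025}{2021}
\bibitem{hashimoto} T. Hashimoto et al. \Journal{\PRD}{104}{124026}{2021}
\bibitem{ag} D.H. Armitage and S.J. Gardiner, {\em Classical Potential Theory} (Springer, 2001)
\bibitem{carleman} T. Carleman \Journal{\em C. R. Acad. Sci. Paris}{196}{995}{1933}
\bibitem{fh} S. Friedland and W.K. Hayman \Journal{\em Comment. Math. Helv.}{51}{133}{1976}
\bibitem{szego} G. Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed., Sec.~6.21 (AMS, 1975)
\bibitem{steinerberger} S. Steinerberger, arXiv:1905.13176 (2019)
\bibitem{green} J. Green, arXiv:2008.01708 (2020)
\end{thebibliography}
\end{document}
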